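\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\G}{\mathscr G}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{{\rm var}}
\newcommand{\Poi}{\operatorname{Poi}}

\title{\bf Strong Feller Property and Impulse Controllability for Jump Processes on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear SDEs on a Banach space whose L\'evy measure dominates an infinite measure having a density with respect to a quasi-invariant reference measure. For a Gaussian reference measure, an arbitrary $C_0$ semigroup and an arbitrary bounded noise coefficient, all these equations are strong Feller if and only if the deterministic system can be steered to zero, in arbitrarily short time, by finitely many impulses whose instants range over a set of positive Lebesgue measure. The condition is sufficient for every quasi-invariant reference measure, with no regularity assumption on any density. We also give a sharp logarithmic condition for uniform gradient bounds, and coupling estimates with optimal rates. The results are applied to parabolic systems on the Wiener space, to diagonal equations, and to the heat equation with localized noise.
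\end{abstract}

\section{Introduction}

A linear SDE driven by a Wiener process is strong Feller exactly when the associated control system is null controllable; see \cite{DZ,GN}. For pure jump noise on $\R^d$, Priola and Zabczyk \cite{PZ} proved that Kalman's rank condition suffices when the L\'evy measure is infinite and has a density near the origin; see also \cite{W,Si}. In infinite dimensions, most results use a special structure of the noise, such as a Gaussian component \cite{RW}, independent stable coordinates \cite{PZ2}, or subordination \cite{KM}. When only a lower bound on the L\'evy measure is available, the strongest criterion known to us is that of F.-Y. Wang and J. Wang \cite{WW}; see \cite{SX} for related work on semilinear equations. That criterion requires a single jump to be able to compensate any change of the initial value. In this paper we find the condition which should replace it, and prove that the new condition cannot be weakened.

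We work in the framework of \cite{WW}. Let $\BB\ne\{0\}$ be a real separable Banach space with dual $\BB'$, and let $\HH$ be a Banach space embedded continuously and densely in $\BB$. The reference measure is a Borel probability measure $\mu$ on $\BB$ such that, for suitable densities $\varphi_h$,
\begin{equation}\label{QI}
\delta_h*\mu=\varphi_h\,\mu,\qquad h\in\HH.
\end{equation}
Such a measure has full support and no atoms. Let $A$ generate a $C_0$ semigroup $(T_s)_{s\ge0}$ on $\BB$, let $\si$ be a bounded operator on $\BB$, and let $L$ be a L\'evy process on $\BB$ with L\'evy measure $\nu$. The equation $\dd X_t=AX_t\,\dd t+\si\,\dd L_t$ has the solution
\begin{equation}\label{S}
X_t^x=T_tx+\int_0^tT_{t-s}\si\,\dd L_s .
\end{equation}
Only noises for which this integral exists in $\BB$ are considered. We write $P_t(x,\cdot)$ for the law of $X_t^x$, and $P_tf(x)=\E f(X_t^x)$ for $f$ in the space $\B_b(\BB)$ of bounded Borel functions. Our information on the noise is a lower bound
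\begin{equation}\label{LB}
\nu\ge\nu_0:=\rho_0\,\mu,
\end{equation}
where $\rho_0:\BB\to[0,\infty)$ is measurable. The standing assumption in \cite{WW} is

\paragraph{(A)} $\si$ is injective, and $T_s\BB\subset\si\HH$ for all $s>0$.

\medskip\noindent
According to \cite[Theorem 1.1]{WW}, $P_t$ is strong Feller if {\bf(A)} holds, $\nu_0(\BB)=\infty$, and
\begin{equation}\label{old}
\sup_{\|y\|_\BB\le1}\varphi_{\si^{-1}T_sy}(\cdot+\si^{-1}T_sy)<\infty\quad\mu\text{-a.e.},\qquad s>0.
\end{equation}
A version of \eqref{old} along lines gives the directional continuity of $P_tf$.

To state our condition, put $\|\xi\|_{\HH'}=\sup_{\|h\|_\HH\le1}\la\xi,h\ra$ and
$$|\xi|_s:=\|\si^*T_s^*\xi\|_{\HH'},\qquad \xi\in\BB',\ s\ge0.$$

\paragraph{(O)} For every $t>0$ there exist $n\ge1$, $C>0$ and a Borel set $\Theta\subset(0,t)^n$ of positive Lebesgue measure such that, for all $(s_1,\dots,s_n)\in\Theta$,
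\begin{equation}\label{obs}
\|T_t^*\xi\|_{\BB'}\le C\sum_{i=1}^n|\xi|_{s_i},\qquad\xi\in\BB'.
\end{equation}

By the duality between range inclusions and estimates for adjoints \cite[Part IV, \S2.1]{Za}, inequality \eqref{obs} holds for some $C$ provided
\begin{equation}\label{imp}
T_t\BB\subset T_{s_1}\si\HH+\dots+T_{s_n}\si\HH,
\end{equation}
and the converse is true when $\HH$ is reflexive. Inclusion \eqref{imp} means that $n$ impulses from $\si\HH$, applied at the instants $t-s_i$, can bring any solution of $\dot x=Ax$ to zero at time $t$. Thus {\bf(A)} implies {\bf(O)} with $n=1$. In finite dimensions {\bf(O)} is Kalman's rank condition.

\begin{thm}\label{T1}
Assume {\bf(O)} and $\nu_0(\BB)=\infty$. Then
$$\lim_{r\downarrow0}\ \sup_{\|x-y\|_\BB\le r}\|P_t(x,\cdot)-P_t(y,\cdot)\|_\var=0,\qquad t>0.$$
In particular, $P_t$ is strong Feller for every $t>0$.
\end{thm}

So \eqref{old} is not needed, and $\si$ may be degenerate. Our main result is the converse. Some link between $\HH$ and $\mu$ is required for it, because shrinking $\HH$ preserves \eqref{QI} and \eqref{LB} but may destroy {\bf(O)}. We use the following one.

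\paragraph{(G)} If $\xi_k\in\BB'$ and $\|\xi_k\|_{\HH'}\to0$, then $\la\xi_k,\cdot\ra\to0$ in $\mu$-measure.

\medskip\noindent
This holds for every centered Gaussian measure with Cameron--Martin space $\HH$, since $\la\xi,\cdot\ra$ then has variance $\|\xi\|_{\HH'}^2$. It is inherited by mixtures of dilates and by equivalent measures, and it is automatic in finite dimensions.

\begin{thm}\label{T2}
Assume {\bf(G)}. The following statements are equivalent.
\begin{enumerate}
\item[{\rm(i)}] Condition {\bf(O)} holds.
\item[{\rm(ii)}] Whenever $L$ satisfies \eqref{LB} for some $\rho_0$ with $\nu_0(\BB)=\infty$, $P_t$ is strong Feller for all $t>0$.
\item[{\rm(iii)}] For every such $L$, $\lim_{\vv\to0}P_tf(x+\vv y)=P_tf(x)$ for all $t>0$, $x,y\in\BB$ and $f\in\B_b(\BB)$.
\item[{\rm(iv)}] When $L$ is the compound Poisson process with L\'evy measure $\mu$, there are no $t>0$ and $x,y\in\BB$ such that $P_t(x,\cdot)\perp P_t(y,\cdot)$.
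\end{enumerate}
If they fail, then there exist $t>0$, $y\in\BB$ and a non-increasing function $g:(0,\infty)\to[1,\infty)$ such that $\nu(\dd z)=g(\|z\|_\BB)\mu(\dd z)$ is infinite, $\int(1\wedge\|z\|_\BB)\,\nu(\dd z)<\infty$, and for the corresponding pure jump noise
\begin{equation}\label{sing}
P_t(y/j,\cdot)\perp P_t(0,\cdot),\qquad j=1,2,\dots.
\end{equation}
\end{thm}

No analyticity, injectivity or commutation property of $T_s$ and $\si$ is assumed. The difficult part is the implication from (iv) to (i). The jump times are random, and this randomness can have a smoothing effect of its own, as it does in \cite{Si}. Hence it is not enough to show that the laws are singular conditionally on the jump times. Our argument runs as follows. Under (iv) the jump times cannot all be recovered from $X_t^0$. The most recent one which cannot be recovered yields an observability property with a remainder, and the remainder is then removed by shifting time.

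Theorem \ref{T2} concerns the whole class of noises \eqref{LB}; we do not claim that {\bf(O)} is necessary for each individual noise. It also shows that the theorem of \cite{PZ} does not extend to infinite dimensions with null controllability in place of the rank condition (Proposition \ref{P4}).

Next, consider the uniform gradient norm
$$\|\nabla P_t\|_\infty:=\sup\Big\{\frac{|P_tf(x)-P_tf(y)|}{\|x-y\|_\BB}:\ x\ne y,\ \|f\|_\infty\le1\Big\}.$$
It was suggested in \cite{WW} that, for the non-cylindrical noises studied there, this is most likely infinite in infinite dimensions. Gradient bounds are known for subordinated Wiener noise, which is conditionally Gaussian \cite{Zh,KM}. The next result needs no such structure. Let
$$J(r):=\inf_{\|h\|_\HH\le r}\big(\nu_0\wedge(\delta_h*\nu_0)\big)(\BB),\qquad r>0.$$
By Lemma \ref{L1} below, $\nu_0(\BB)=\infty$ if and only if $J(r)\to\infty$ as $r\downarrow0$.

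\begin{thm}\label{T3}
Assume {\bf(A)}.
\begin{enumerate}
\item[{\rm(1)}] If $J(r)/\log(1/r)\to\infty$ as $r\downarrow0$, then $\|\nabla P_t\|_\infty<\infty$ for all $t>0$. Moreover, $P_tf$ is infinitely Fr\'echet differentiable for $f\in\B_b(\BB)$, and its $n$-th derivative is bounded by $C_{n,t}\|f\|_\infty$.
\item[{\rm(2)}] If $L$ has no Gaussian part and $\nu(\|z\|_\BB>r)=O(\log(1/r))$ as $r\downarrow0$, then $\|\nabla P_t\|_\infty=\infty$ for all small $t>0$.
\end{enumerate}
\end{thm}

The hypothesis in (1) is an analogue of the Hartman--Wintner condition \cite{HW}. On the Wiener space it is satisfied by the stable-like L\'evy measure proposed in \cite{WW}, and it cannot be relaxed to $\liminf_{r\downarrow0}J(r)/\log(1/r)>0$; see Proposition \ref{P2}. The same method removes the regularity hypotheses from the coupling results \cite[Theorems 1.2 and 1.3]{WW}.

\begin{thm}\label{T4}
Assume {\bf(A)} and $\lambda_0:=\nu_0(\BB)\in(0,\infty]$.
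\begin{enumerate}
\item[{\rm(1)}] If $\sup_{s\ge0}\|T_s\|<\infty$, then for some $C>0$,
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_\var\le C(1+\|x-y\|_\BB)\,t^{-1/2},\qquad t>0,\ x,y\in\BB.$$
\item[{\rm(2)}] If $\|T_s\|\le c\,\e^{-\lambda s}$ for some $c,\lambda>0$ and all $s\ge0$, then for each $\beta\in(0,\lambda_0\wedge\lambda)$ there is $C>0$ such that
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_\var\le C(1+\|x-y\|_\BB)\,\e^{-\beta t},\qquad t>0,\ x,y\in\BB.$$
\end{enumerate}
\end{thm}

The rate $t^{-1/2}$ is the optimal one known in finite dimensions \cite{W,SW}, whereas the rate in \cite[Theorem 1.2]{WW} is in general slower. The exponent in \cite[Theorem 1.3]{WW} is $\lambda_0\lambda/(\lambda_0+\lambda)$. No exponent above $\lambda_0\wedge\lambda$ is possible in general. Indeed, take $\BB=\R$, $A=-\lambda$, $\si=1$ and compound Poisson noise with $\nu=\lambda_0N(0,1)$. The atoms of the transition laws give a lower bound of order $\e^{-\lambda_0t}$, and the test function $\sin$ gives one of order $\e^{-\lambda t}$.

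Sections 2 and 3 contain the proofs of Theorems \ref{T1} and \ref{T2}, and Section 4 those of Theorems \ref{T3} and \ref{T4}. Three models are discussed in Section 5.

\section{Proof of Theorem \ref{T1}}

As in the finite-dimensional proof of \cite{PZ}, we split off a compound Poisson process and condition on its jump times. We first fix some notation.

For a finite signed measure $m$ on $\BB$, let $\|m\|_\var=\sup_{\|f\|_\infty\le1}\int f\,\dd m$ and $\Delta_hm=\delta_h*m-m$. The function $h\mapsto\|\Delta_hm\|_\var$ is even and subadditive. It is lower semicontinuous on $\BB$, since the supremum may be restricted to continuous $f$. It does not increase when $m$ is convolved with a probability measure.

For finite positive measures $m$ and $\nu'$, put
$$\Poi(m)=\e^{-m(\BB)}\sum_{k\ge0}\frac{m^{*k}}{k!},\qquad
\Pi_t^{\nu'}=\Poi\Big(\int_0^t(T_s\si)_*\nu'\,\dd s\Big),$$
where $(T_s\si)_*$ denotes the image measure. Thus $\Pi_t^{\nu'}$ is the law of $X_t^0$ when the noise is compound Poisson with L\'evy measure $\nu'$. From the definition,
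\begin{equation}\label{Pi}
\Pi_t^{\nu'+\nu''}=\Pi_t^{\nu'}*\Pi_t^{\nu''},\qquad\text{and}\qquad\Pi_t^{\nu'}\ll\Pi_t^\mu\ \text{ if }\ \nu'\ll\mu.
\end{equation}
Write $p_t=P_t(0,\cdot)$. If $\nu'\le\nu$ is finite, then $L$ is in law the sum of a compound Poisson process with L\'evy measure $\nu'$ and an independent L\'evy process. So $\Pi_t^{\nu'}$ is a convolution factor of $p_t$, and
\begin{equation}\label{fac}
\|P_t(x+y,\cdot)-P_t(x,\cdot)\|_\var=\|\Delta_{T_ty}p_t\|_\var\le\|\Delta_{T_ty}\Pi_t^{\nu'}\|_\var.
\end{equation}

The following facts belong to the classical theory of quasi-invariant measures (see \cite{Bo}). We include a proof, since they take the place of \eqref{old}.

\begin{lem}\label{L1}
\begin{enumerate}
\item[{\rm(1)}] For every finite measure $\pi\ll\mu$,
$$\omega_\pi(r):=\sup_{\|h\|_\HH\le r}\|\Delta_h\pi\|_\var\to0\quad\text{as }r\downarrow0.$$
\item[{\rm(2)}] For every $\xi\in\BB'$, the function $s\mapsto|\xi|_s$ is continuous.
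\item[{\rm(3)}] Let $\zeta_k\in\BB'$ and $c_k\in\R$. If $\la\zeta_k,z\ra+c_k\to0$ for $z$ in a set of positive $\mu$-measure, then $\|\zeta_k\|_{\HH'}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $h\in\HH$, let $\gamma=N(0,1)$, and put $m=\int_\R\delta_{rh}*\mu\,\gamma(\dd r)$. By \eqref{QI}, $\pi\ll\mu\ll m$. For a bounded Lipschitz function $f$,
$$\|\Delta_{rh}(fm)\|_\var\le{\rm Lip}(f)\|rh\|_\BB+\|f\|_\infty\|\delta_r*\gamma-\gamma\|_\var\to0,\qquad r\to0.$$
Such functions are dense in $L^1(m)$, so $\|\Delta_{rh}\pi\|_\var\to0$. Hence, for $\vv>0$, the closed set
$$F=\Big\{h\in\HH:\ \sup_{|r|\le1}\|\Delta_{rh}\pi\|_\var\le\vv\Big\}$$
satisfies $\bigcup_{k\ge1}kF=\HH$. By Baire's theorem $F$ has an interior point. Then $F-F$ is a neighborhood of $0$ in $\HH$, on which $\|\Delta_h\pi\|_\var\le2\vv$.

(2) Let $\mu(E)>0$. By (1) with $\pi=1_E\mu$, the sets $E$ and $E+h$ meet whenever $\|h\|_\HH$ is small. So $E-E$ contains a ball of $\HH$ centered at $0$. Taking $E$ compact, we see that the unit ball of $\HH$ is relatively compact in $\BB$. The assertion now follows from the strong continuity of $T_s$.

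(3) By Egorov's theorem, the convergence is uniform on a set $E$ with $\mu(E)>0$. Then $\zeta_k\to0$ uniformly on $E-E$, which contains a ball of $\HH$ centered at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $t>0$ and take $n,C,\Theta$ from {\bf(O)}. Let $\nu'=\ell\pi\le\nu_0$, where $\pi$ is a probability measure and $\ell\in(0,\infty)$. For $s\in\Theta$ put
$$m_s=(T_{s_1}\si)_*\pi*\dots*(T_{s_n}\si)_*\pi.$$
Given $y\in\BB$, consider the convex set
$$K=\Big\{\sum_{i=1}^nT_{s_i}\si h_i:\ \max_i\|h_i\|_\HH\le C\|y\|_\BB\Big\}.$$
Shifting the $n$ factors one at a time gives $\|\Delta_hm_s\|_\var\le n\,\omega_\pi(C\|y\|_\BB)$ for $h\in K$. By \eqref{obs},
$$\la\xi,T_ty\ra\le C\|y\|_\BB\sum_{i=1}^n|\xi|_{s_i}=\sup_{h\in K}\la\xi,h\ra,\qquad\xi\in\BB'.$$
So $T_ty$ lies in the closure of $K$ in $\BB$, by the Hahn--Banach theorem. Lower semicontinuity yields
\begin{equation}\label{ms}
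\|\Delta_{T_ty}m_s\|_\var\le n\,\omega_\pi(C\|y\|_\BB),\qquad s\in\Theta.
\end{equation}

Now $\Pi_t^{\nu'}$ is the law of $\sum_{i\le N}T_{U_i}\si Z_i$, where $N$ is Poisson with mean $\ell t$, the $U_i$ are uniform on $(0,t)$, the $Z_i$ have law $\pi$, and all these variables are independent. Form $\lfloor N/n\rfloor$ consecutive blocks of length $n$ from $U_1,\dots,U_N$. Each block lies in $\Theta$ with probability $q=t^{-n}{\rm Leb}(\Theta)>0$. If some block $s$ does, then $m_s$ is a convolution factor of the conditional law of the sum given $N$ and $(U_i)$. By \eqref{fac} and \eqref{ms},
$$\sup_{x\in\BB}\|P_t(x+y,\cdot)-P_t(x,\cdot)\|_\var\le2\,\E(1-q)^{\lfloor N/n\rfloor}+n\,\omega_\pi(C\|y\|_\BB).$$
Since $\nu_0$ is infinite, $\ell$ can be taken so large that the first term is as small as we wish. With $\nu'$ fixed, the second term tends to $0$ with $\|y\|_\BB$, by Lemma \ref{L1}(1).
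\end{proof}

\section{Proof of Theorem \ref{T2}}

Theorem \ref{T1} shows that (i) implies (ii), and clearly (ii) implies (iii). In this section we write $\Pi_t=\Pi_t^\mu$, so that (iv) reads
\begin{equation}\label{NS}
\delta_{T_ty}*\Pi_t\not\perp\Pi_t,\qquad t>0,\ y\in\BB.
\end{equation}

\subsection{From (iii) to (iv)}

Suppose that $\delta_h*\Pi_t\perp\Pi_t$ for some $t>0$ and $h=T_ty$. We construct a L\'evy measure as in the last assertion of the theorem, by adding smaller and smaller jumps.

First, $\delta_{h/j}*\Pi_t\perp\Pi_t$ for every $j\ge1$. Otherwise there is a positive measure $m\ne0$ with $m\le\Pi_t$ and $\delta_{h/j}*m\le\Pi_t$. Then $m^{*j}$ and $\delta_h*m^{*j}$ are both dominated by $\Pi_t^{*j}$, and $\Pi_t^{*j}\ll\Pi_t$ by \eqref{Pi}. Thus $\delta_h*m^{*j}$ is absolutely continuous with respect to both $\Pi_t$ and $\delta_h*\Pi_t$, a contradiction.

Consequently there is a Borel set $E_0$ with $\Pi_t(E_0)=1$ and $\Pi_t(E_0-h/j)=0$ for all $j$. The set $E=E_0\setminus\bigcup_j(E_0-h/j)$ satisfies
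$$\Pi_t(E)=1,\qquad E\cap(E+h/j)=\emptyset,\quad j\ge1.$$

Put $\pi_0=\mu$. For $k=1,2,\dots$ we define $r_k,\pi_k,K_k,d_k$ recursively. Let
$$r_k=2^{-k}\min\{1,d_1,\dots,d_{k-1}\},\qquad\pi_k=\mu\big(\,\cdot\,\big|\,\|z\|_\BB<r_k\big).$$
By \eqref{Pi}, there is a compact set $K_k\subset E$ with $\Pi_t^{\pi_0+\dots+\pi_k}(K_k)\ge1-2^{-k}$. Let
$$d_k=\min_{1\le j\le k}{\rm dist}(K_k,K_k+h/j)>0.$$
The measure $\nu=\sum_{k\ge0}\pi_k$ is infinite and has a density of the required form. Moreover $\int(1\wedge\|z\|_\BB)\,\nu(\dd z)\le2$. Let $L$ be the L\'evy process with L\'evy measure $\nu$ which equals the sum of its jumps.

Then $X_t^0=\sum_{l\ge0}W_l$, with independent $W_l$ of law $\Pi_t^{\pi_l}$. With $c=t\sup_{s\le t}\|T_s\si\|$,
$$\E\sum_{l>k}\|W_l\|_\BB\le c\sum_{l>k}r_l\le c\,2^{-k}d_k.$$
Let $O_k$ be the open $d_k/2$-neighborhood of $K_k$. Markov's inequality gives
$$p_t(O_k)\ge1-(1+2c)2^{-k}.$$
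For $k\ge j$ the sets $O_k$ and $O_k+h/j$ are disjoint. Letting $k\to\infty$ we obtain $\|\Delta_{h/j}p_t\|_\var=2$, which is \eqref{sing}. By \eqref{sing} there is an indicator function $f$ with $P_tf(0)=1$ and $P_tf(y/j)=0$ for all $j$. So (iii) fails. \qed

\subsection{From (iv) to (i)}

We now assume {\bf(G)} and \eqref{NS}. Let $S_1<S_2<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$. Let $Z_1,Z_2,\dots$ be independent with law $\mu$, and independent of $(S_i)$. Then
$$Y_t:=\sum_{S_i<t}T_{S_i}\si Z_i$$
has law $\Pi_t$. One should think of $S_i$ as the age of the $i$-th most recent jump.

\begin{lem}\label{L2}
Let $t>0$ and $\xi_k\in\BB'$. Then $\|T_t^*\xi_k\|_{\BB'}\to0$ under either of the following conditions:
\begin{enumerate}
\item[{\rm(1)}] $\la\xi_k,Y_t\ra\to0$ in probability;
\item[{\rm(2)}] the functions $u\mapsto|\xi_k|_u$ tend to $0$ in Lebesgue measure on $(0,t)$.
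\end{enumerate}
\end{lem}

\begin{proof}
(1) If the conclusion fails, then after passing to a subsequence and relabeling, we have $\inf_k\|T_t^*\xi_k\|_{\BB'}>0$ and $\PP(|\la\xi_k,Y_t\ra|>k^{-2})\le2^{-k}$. The Borel linear subspace
$$E=\{x\in\BB:\ k\la\xi_k,x\ra\to0\}$$
then has $\Pi_t(E)=1$. By \eqref{NS}, $E$ meets $E+T_ty$ for every $y$, so $T_t\BB\subset E$. The Banach--Steinhaus theorem gives $\sup_kk\|T_t^*\xi_k\|_{\BB'}<\infty$, a contradiction.

(2) Every subsequence has a further subsequence along which $|\xi_k|_u\to0$ for a.e.\ $u\in(0,t)$. For such $u$, {\bf(G)} gives $\la\xi_k,T_u\si Z_i\ra\to0$ in probability. Conditioning on $(S_i)$, we get $\la\xi_k,Y_t\ra\to0$ in probability along this subsequence. Hence (1) holds.
\end{proof}

The next lemma is the key step. For $\Gamma\subset\R^j\times\R$, write $\Gamma_s=\{u:(s,u)\in\Gamma\}$. When $j=0$, the variable $s$ and all conditioning on it are to be omitted.

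\begin{lem}\label{L3}
For every $b>0$ there exist $j\ge0$, $a\in(0,2b)$ and a Borel set $\Gamma\subset(0,a)^j\times(0,a)$ of positive Lebesgue measure with the following property. If $s\in(0,a)^j$ and $\xi_k\in\BB'$ satisfy
\begin{equation}\label{small}
\sum_{i=1}^j|\xi_k|_{s_i}+\|T_a^*\xi_k\|_{\BB'}\to0,
\end{equation}
then the functions $u\mapsto|\xi_k|_u$ tend to $0$ in Lebesgue measure on $\Gamma_s$.
\end{lem}

\begin{proof}
Let $Y=Y_{2b}$, and let $\G$ be the $\si$-field generated by $Y$ and the null sets.

(a) We show that the event $\Omega_1=\{S_i\notin[b,2b)\text{ for all }i\}$ is not in $\G$. Write
$$Y=Y_b+T_bW,\qquad W=\sum_{b\le S_i<2b}T_{S_i-b}\si Z_i.$$
The pair $(W,1_{\Omega_1})$ is independent of $Y_b$, and $0<\PP(\Omega_1)<1$. Suppose that $\Omega_1=\{Y\in E\}$ a.s.\ for a Borel set $E$. Since $Y=Y_b$ on $\Omega_1$, we get $\Pi_b(E)=1$. On the other hand,
$$0=\PP(\{Y\in E\}\setminus\Omega_1)=\E\big[1_{\Omega_1^c}\,(\delta_{T_bW}*\Pi_b)(E)\big].$$
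So $(\delta_{T_by}*\Pi_b)(E)=0$ for some $y$, contrary to \eqref{NS}.

(b) By (a), the variables $S_i\wedge2b$ are not all $\G$-measurable. Let $j\ge0$ be the smallest integer such that $S_{j+1}\wedge2b$ is not. Choose $a\in(0,2b)$ with $\{S_{j+1}\ge a\}\notin\G$, and a Borel function $\psi:\BB\to[0,1]$ with
$$\psi(Y)=\PP(S_{j+1}\ge a\,|\,Y).$$
We have $\psi(Y)>0$ a.s.\ on $\{S_{j+1}\ge a\}$. This event is not a.s.\ equal to $\{\psi(Y)>0\}\in\G$, so
\begin{equation}\label{pos}
\PP\big(S_{j+1}<a,\ \psi(Y)>0\big)>0.
\end{equation}

Let $\Sigma=\{s:0<s_1<\dots<s_j<a\}$. For $s\in\Sigma$, let $\PP_s$ be the conditional law given $(S_1,\dots,S_j)=s$. Under $\PP_s$ the remaining points form a Poisson process on $(s_j,\infty)$, where $s_0=0$, and the $Z_i$ are as before. Define $\PP_{s,u}$ in the same way, by conditioning also on $S_{j+1}=u$.

By the minimality of $j$, $\psi(Y)$ is also the conditional probability of $\{S_{j+1}\ge a\}$ given $Y$ and $S_1\wedge2b,\dots,S_j\wedge2b$. The Borel $\si$-field of $\BB$ is countably generated. Hence there is a Borel set $\Sigma_0\subset\Sigma$ of full Lebesgue measure such that
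\begin{equation}\label{dis}
\PP_s(Y\in E,\ S_{j+1}\ge a)=\E_s\big[1_E(Y)\psi(Y)\big]\quad\text{for all }s\in\Sigma_0\text{ and all Borel }E\subset\BB.
\end{equation}
Define
$$\Gamma=\big\{(s,u):\ s\in\Sigma_0,\ s_j<u<a,\ \PP_{s,u}(\psi(Y)>0)>0\big\}.$$
Since $(S_1,\dots,S_{j+1})$ has a density, \eqref{pos} shows that $\Gamma$ has positive Lebesgue measure.

(c) Let $s$ and $(\xi_k)$ satisfy \eqref{small}. We may assume $s\in\Sigma_0$, as $\Gamma_s$ is empty otherwise. Condition \eqref{small} passes to subsequences, so it suffices to find one subsequence along which $|\xi_k|_u\to0$ for a.e.\ $u\in\Gamma_s$.

Under $\PP_s$, on the event $\{S_{j+1}\ge a\}$,
$$Y=\sum_{i=1}^jT_{s_i}\si Z_i+T_a\sum_{a\le S_i<2b}T_{S_i-a}\si Z_i.$$
By \eqref{small} and {\bf(G)}, $\la\xi_k,Y\ra\to0$ in $\PP_s$-probability on this event. Pass to a subsequence along which the convergence is almost sure, and put
$$E=\{x\in\BB:\ \la\xi_k,x\ra\to0\}.$$
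Applying \eqref{dis} to $E^c$ gives $\PP_s(Y\notin E,\ \psi(Y)>0)=0$. Under $\PP_s$, the variable $S_{j+1}$ has a positive density on $(s_j,\infty)$. By the definition of $\Gamma$, it follows that
$$\PP_{s,u}(Y\in E)>0\qquad\text{for a.e. }u\in\Gamma_s.$$
Fix such a $u$. Under $\PP_{s,u}$, $Y$ is the sum of $T_u\si Z_{j+1}$ and a random vector independent of $Z_{j+1}$. So there is $x\in\BB$ with $\mu\{z:T_u\si z+x\in E\}>0$. Lemma \ref{L1}(3), with $\zeta_k=\si^*T_u^*\xi_k$ and $c_k=\la\xi_k,x\ra$, now gives $|\xi_k|_u\to0$.
\end{proof}

It remains to remove the term $\|T_a^*\xi_k\|_{\BB'}$ from \eqref{small}. Step (b) below is in the spirit of the compactness--uniqueness method of control theory; see \cite{Ol} and the references there.

\begin{proof}[Proof that {\rm(iv)} implies {\rm(i)}]
Fix $t>0$ and apply Lemma \ref{L3} with $b=t/6$, so that $3a<t$. Shrinking $\Gamma$, we may assume that $\Gamma\subset(0,a)^j\times(0,a-2\eta)$ for some $\eta\in(0,a/2)$.

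(a) We first cover an interval by translates of sections of $\Gamma$. Let $V_1,V_2,\dots$ be uniform on $(0,3a)$ and $v_1,v_2,\dots$ uniform on $(2\eta,2a)$, all independent. Put
$$s^l=\big(V_{(l-1)j+1}-v_l,\dots,V_{lj}-v_l\big),\qquad D_l=v_l+\Gamma_{s^l},\qquad l\ge1.$$
Fix $w\in(a,a+\eta)$. The volume preserving map
$$(s,u)\mapsto(s_1+w-u,\dots,s_j+w-u,\ w-u)$$
sends $\Gamma$ into $(0,3a)^j\times(2\eta,2a)$. Hence the independent events $\{w\in D_l\}=\{(s^l,w-v_l)\in\Gamma\}$ all have the same positive probability. By Fubini's theorem, almost surely,
\begin{equation}\label{cover}
\bigcup_{l\ge1}D_l\text{ contains a.e.\ point of }(a,a+\eta),\ \text{ and }\ \{V_i\}\text{ is dense in }(0,3a).
\end{equation}

(b) We claim that for every realization satisfying \eqref{cover}, there is $n\ge1$ such that
\begin{equation}\label{claim}
\|T_{a+2\eta}^*\xi\|_{\BB'}\le n\sum_{i=1}^n|\xi|_{V_i},\qquad\xi\in\BB'.
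\end{equation}
Suppose not, and let $\xi_k$ violate \eqref{claim} for $n=k$. Then $\zeta_k:=T_{a+\eta}^*\xi_k\ne0$, and we normalize so that $\|\zeta_k\|_{\BB'}=1$. For $k\ge i$ we have $|\xi_k|_{V_i}\le\|T_\eta\|/k$. Thus
\begin{equation}\label{V}
|\xi_k|_{V_i}\to0\quad\text{as }k\to\infty,\qquad i\ge1.
\end{equation}

The subspace $\{x\in\BB:\la\zeta_k,x\ra\to0\}$ is closed, because $(\zeta_k)$ is bounded. By \eqref{V} it contains $T_v\si\HH$ whenever $v=V_i-a-\eta\ge0$. By the density of $\{V_i\}$ and of $\HH$, it contains $T_v\si\BB$ for all $v\in[0,\eta]$. Hence $\la\zeta_k,Y_\eta\ra\to0$ a.s., and Lemma \ref{L2}(1) gives
\begin{equation}\label{rem}
\|T_{a+2\eta}^*\xi_k\|_{\BB'}=\|T_\eta^*\zeta_k\|_{\BB'}\to0.
\end{equation}

Let $l$ be such that $D_l\ne\emptyset$. Note that $|T_v^*\xi|_u=|\xi|_{u+v}$ and $v_l>2\eta$. So \eqref{V} and \eqref{rem} show that the sequence $(T_{v_l}^*\xi_k)_k$ satisfies \eqref{small} with $s=s^l$. By Lemma \ref{L3}, the functions $w\mapsto|\xi_k|_w$ tend to $0$ in measure on $D_l$. By \eqref{cover}, they do so on $(a,a+\eta)$. Lemma \ref{L2}(2), applied to $T_a^*\xi_k$ on $(0,\eta)$, now yields $\|\zeta_k\|_{\BB'}\to0$. This contradiction proves the claim.

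(c) Let $\Theta_n$ be the set of $(s_1,\dots,s_n)\in(0,3a)^n$ for which \eqref{claim} holds with $s_i$ in place of $V_i$. It is relatively closed by Lemma \ref{L1}(2). By (b), almost surely $(V_1,\dots,V_n)\in\Theta_n$ for some $n$. So some $\Theta_n$ has positive Lebesgue measure. Since $a+2\eta<3a<t$, \eqref{obs} holds on $\Theta_n$ with $C=n(1+\|T_{t-a-2\eta}\|)$. This proves {\bf(O)}, and completes the proof of Theorem \ref{T2}.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}

Assume {\bf(A)}. By the closed graph theorem, $\si^{-1}T_s:\BB\to\HH$ is bounded for $s>0$, and
\begin{equation}\label{bdd}
\si^{-1}T_s=(\si^{-1}T_\vv)T_{s-\vv},\qquad s\ge\vv>0.
\end{equation}
In particular, $s\mapsto\si^{-1}T_sy$ is continuous from $(0,\infty)$ to $\HH$. Our first lemma combines the insertion of an extra jump, as in \cite{W,WW}, with the overlap measure used in \cite{SW}.

\begin{lem}\label{L4}
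Let $\nu'\ll\mu$ be finite, $t>0$ and $y\in\BB$. Then $\|\Delta_{T_ty}\Pi_t^{\nu'}\|_\var\le2\Lambda^{-1/2}$, where
$$\Lambda=\Lambda_t(\nu',y):=\int_0^t\big(\nu'\wedge(\delta_{\si^{-1}T_sy}*\nu')\big)(\BB)\,\dd s.$$
\end{lem}

\begin{proof}
Assume $\Lambda>0$. Put $h_s=\si^{-1}T_sy$ and $\pi_s=\nu'\wedge(\delta_{h_s}*\nu')$. By Lemma \ref{L1}(1), $s\mapsto\pi_s$ is continuous in total variation. Consider the probability measures
$$m_1=\frac1\Lambda\int_0^t(T_{t-s}\si)_*\pi_s\,\dd s,\qquad m_2=\delta_{-T_ty}*m_1.$$
We have $\pi_s\le\nu'$, $\delta_{-h_s}*\pi_s\le\nu'$ and $T_{t-s}\si h_s=T_ty$. Hence $\Lambda m_i\le\int_0^t(T_s\si)_*\nu'\,\dd s$, and $\Poi(\Lambda m_i)$ is a convolution factor of $\Pi_t^{\nu'}$ for $i=1,2$. If $N$ is Poisson with mean $\Lambda$, then
$$\Poi(\Lambda m_i)*m_i-\Poi(\Lambda m_i)=\sum_{k\ge0}\PP(N=k)\Big(\frac k\Lambda-1\Big)m_i^{*k},$$
which has norm at most $\E|N/\Lambda-1|\le\Lambda^{-1/2}$. Therefore $\|\Pi_t^{\nu'}*m_i-\Pi_t^{\nu'}\|_\var\le\Lambda^{-1/2}$ for $i=1,2$. Shift the estimate for $i=2$ by $T_ty$ and use the triangle inequality.
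\end{proof}

\begin{lem}\label{L5}
Let $m_1,\dots,m_k$ be probability measures on $\BB$, $h\in\BB$, and $\vv,R_1,\dots,R_k>0$. If $\|\Delta_{rh}m_i\|_\var\le\vv$ whenever $|r|\le R_i$, then
$$\|\Delta_h(m_1*\dots*m_k)\|_\var\le\sum_{i=1}^k\frac{\vv^{i-1}}{R_i}+2\vv^k.$$
\end{lem}

\begin{proof}
Let $\kappa$ be the law of $Uh$, with $U$ uniform on $[-R_1,R_1]$. Then $\|\Delta_h\kappa\|_\var\le1/R_1$ and $\|m_1-\kappa*m_1\|_\var\le\vv$. For a probability measure $m$,
$$\Delta_h(m_1*m)=(\Delta_h\kappa)*m_1*m+(m_1-\kappa*m_1)*\Delta_hm.$$
So $\|\Delta_h(m_1*m)\|_\var\le1/R_1+\vv\|\Delta_hm\|_\var$. Iterate, and finish with $\|\Delta_h\delta_0\|_\var\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Fix $t>0$ and $n\ge1$, and put $\nu_l=(\rho_0\wedge l)\mu$ for $l\ge1$. By \eqref{bdd} there is $K>0$ with $\|\si^{-1}T_sy\|_\HH\le K\|y\|_\BB$ for $s\in[t/2,t]$. For $0<\|y\|_\BB<1$ let
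$$R=\|y\|_\BB^{-2/3},\qquad k=\lceil\log_2R\rceil.$$
By monotone convergence and the hypothesis on $J$, there is $\vv_0=\vv_0(t,n)\in(0,1)$ such that, for $0<\|y\|_\BB\le\vv_0$,
$$\lim_{l\to\infty}\Lambda_t(\nu_l,ry)\ge\frac t2J\big(K\|y\|_\BB^{1/3}\big)>16nk,\qquad|r|\le R.$$
The functions $r\mapsto\Lambda_t(\nu_l,ry)$ are continuous by Lemma \ref{L1}(1), and increase with $l$. By compactness, they exceed $16nk$ on all of $[-R,R]$ when $l$ is large. Lemma \ref{L4} then gives $\|\Delta_{rT_ty}\Pi_t^{\nu_l/(nk)}\|_\var\le1/2$ for $|r|\le R$. By Lemma \ref{L5}, for all large $l$,
$$\|\Delta_{T_ty}\Pi_t^{\nu_l/n}\|_\var\le\frac2R+2^{1-k}\le4\|y\|_\BB^{2/3}.$$
For $\|y\|_\BB>\vv_0$ we use the trivial bound $2$. Since $(\Pi_t^{\nu_l/n})^{*n}$ is a convolution factor of $p_t$, we obtain constants $c_{n,t}$ such that
\begin{equation}\label{hold}
\|\Delta_{T_ty_1}\cdots\Delta_{T_ty_n}p_t\|_\var\le c_{n,t}\prod_{i=1}^n(1\wedge\|y_i\|_\BB)^{2/3},\qquad y_1,\dots,y_n\in\BB.
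\end{equation}

We raise the exponent by the classical argument of Marchaud. Iterating the identity $\Delta_h=\frac12\Delta_{2h}-\frac12\Delta_h^2$ gives
$$\Delta_h=-\sum_{i\ge0}2^{-i-1}\Delta_{2^ih}^2.$$
Moreover, $\sum_{i\ge0}2^{-i}(1\wedge2^ir)^{4/3}\le cr$ for all $r\ge0$, with an absolute constant $c$. Expanding each difference in this way and applying \eqref{hold} with $2n$ in place of $n$, we get
$$\|\Delta_{T_ty_1}\cdots\Delta_{T_ty_n}p_t\|_\var\le C_{n,t}\prod_{i=1}^n\|y_i\|_\BB.$$

Let $\|f\|_\infty\le1$, $F=P_tf$ and $D_yF=F(\cdot+y)-F$. We have shown that
\begin{equation}\label{diff}
\|D_{y_1}\cdots D_{y_n}F\|_\infty\le C_{n,t}\prod_{i=1}^n\|y_i\|_\BB,\qquad n\ge1.
\end{equation}
The case $n=1$ is the gradient bound. By the case $n=2$, $2^iD_{2^{-i}y}F(x)$ converges to a limit $F'(x)y$, and $|D_yF(x)-F'(x)y|\le C_{2,t}\|y\|_\BB^2$. The limit is additive in $y$, since $D_{y+y'}=D_y+D_{y'}+D_yD_{y'}$, and it is bounded by $C_{1,t}\|y\|_\BB$. So $F'$ is the Fr\'echet derivative of $F$. It satisfies \eqref{diff} with $C_{n+1,t}$ in place of $C_{n,t}$. The argument applies equally to Banach space valued functions, so induction gives all derivatives.

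(2) Take $\xi\in\BB'$ of norm one. Then $T_t^*\xi\ne0$ for small $t$. For large $R$,
$$\int_\BB(1\wedge R\|z\|_\BB)\,\nu(\dd z)=\int_0^1\nu(\|z\|_\BB>u/R)\,\dd u\le c_1\log R.$$
So there is $c_2>0$ such that, for $t\le1$ and large $R$, the Fourier transform of $p_t$ satisfies
$$|\hat p_t(R\xi)|=\exp\Big[-\int_0^t\!\!\int_\BB\big(1-\cos(R\la\xi,T_s\si z\ra)\big)\,\nu(\dd z)\,\dd s\Big]\ge R^{-c_2t}.$$
For $f=\e^{{\rm i}R\la\xi,\cdot\ra}$, the Lipschitz constant of $P_tf$ is $R\|T_t^*\xi\|_{\BB'}|\hat p_t(R\xi)|$. For small $t$ this is unbounded in $R$. Taking real and imaginary parts completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{fac}, it suffices to estimate $\|\Delta_{T_ty}\Pi_t^{\nu'}\|_\var$ for $t\ge2$ and $y\ne0$. Here $\nu'=\ell\pi\le\nu_0$, with $\pi$ a probability measure and $\ell\in(0,\infty)$.

(1) Choose $r>0$ with $\omega_\pi(r)\le1$. Then $(\nu'\wedge(\delta_h*\nu'))(\BB)\ge\ell/2$ for $\|h\|_\HH\le r$. By \eqref{bdd}, there is $K>0$ with $\|\si^{-1}T_sy\|_\HH\le K\|y\|_\BB$ for $s\ge1$. If $\|y\|_\BB\le r/K$, then $\Lambda_t(\nu',y)\ge\ell(t-1)/2$, and Lemma \ref{L4} gives the estimate. The general case follows by subadditivity.

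(2) Take $\ell>\beta$, put $\vv=1-\beta/\ell$, and choose $r>0$ with $\omega_\pi(r)\le\vv$. By \eqref{bdd}, there is $K>0$ with $\|\si^{-1}T_sy\|_\HH\le K\e^{-\lambda s}\|y\|_\BB$ for $s\ge1$. Condition on the ages $S_1<\dots<S_N$ of the jumps younger than $t-1$. They form a Poisson process of rate $\ell$ on $(0,t-1)$. Since $T_ty=T_{S_i}\si(\si^{-1}T_{t-S_i}y)$, Lemma \ref{L5} applies with
$$m_i=(T_{S_i}\si)_*\pi,\qquad h=T_ty,\qquad R_i=\frac{r\,\e^{\lambda(t-S_i)}}{K\|y\|_\BB}.$$
Taking expectations and using $\ell(1-\vv)=\beta<\lambda$, we obtain
\begin{align*}
\|\Delta_{T_ty}\Pi_t^{\nu'}\|_\var&\le\frac{K\|y\|_\BB}r\int_0^{t-1}\ell\,\e^{-\beta s}\e^{-\lambda(t-s)}\,\dd s+2\e^{-\beta(t-1)}\\
&\le C(1+\|y\|_\BB)\e^{-\beta t}.\qedhere
\end{align*}
\end{proof}

\section{Three specific models}

In each model $\mu$ is a centered Gaussian measure and $\HH$ is its Cameron--Martin space. Thus {\bf(G)} holds, and {\bf(O)} can be checked through \eqref{imp}.

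\subsection{Parabolic systems on the Wiener space}

Let $\BB=\{x\in C([0,1];\R^d):x(0)=0\}$ with the uniform norm, and let $\mu$ be the Wiener measure. Let $T_s^0$ be the heat semigroup with the Dirichlet condition at $0$ and the Neumann condition at $1$, and let $A_0$ be its generator. Then $T_s^0\BB\subset\HH$ for $s>0$. For $d\times d$ matrices $M$ and $Q$ acting pointwise, consider
$$\dd X_t=(A_0+M)X_t\,\dd t+Q\,\dd L_t.$$
Here $T_s=\e^{sM}T_s^0$, and {\bf(A)} holds exactly when $Q$ is invertible. The case $M=0$, $Q=I$ was treated in \cite[Section 5.1]{WW}. Impulse control of such systems was studied in \cite{QW}.

\begin{prp}\label{P1}
The semigroup is strong Feller for every noise satisfying \eqref{LB} with $\nu_0(\BB)=\infty$ if and only if ${\rm Rank}\,[Q,MQ,\dots,M^{d-1}Q]=d$.
\end{prp}

\begin{proof}
Let $V=\sum_{i<d}M^iQ\R^d$. For each $t>0$, $V$ is the span of the spaces $\e^{sM}Q\R^d$, $s\in(0,t)$.

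If $V=\R^d$, the set of $s\in(0,t)^d$ with $\sum_i\e^{s_iM}Q\R^d=\R^d$ is therefore non-empty, and it is open. For such $s$, choose matrices $N_i$ with $\sum_i\e^{s_iM}QN_i=\e^{tM}$. Then $T_ty=\sum_iT_{s_i}Qh_i$ with $h_i=N_iT^0_{t-s_i}y\in\HH$. So {\bf(O)} holds.

If $V\ne\R^d$, all paths in $T_sQ\HH$ take values in $V$, while some paths in $T_t\BB$ do not. So \eqref{imp} fails. Now apply Theorem \ref{T2}.
\end{proof}

Next let $\rho$ be the density of $\|z\|_\BB$ under $\mu$. For $\alpha\in[0,1)$ and $r_0\in(0,1]$, put
\begin{equation}\label{stable}
\nu_0(\dd z)=\frac{1_{(0,r_0)}(\|z\|_\BB)}{\rho(\|z\|_\BB)\,\|z\|_\BB^{1+\alpha}}\,\mu(\dd z).
\end{equation}
For $\alpha>0$ this is the stable-like L\'evy measure proposed in \cite{WW}.

\begin{prp}\label{P2}
Let $Q$ be invertible and let $\nu_0$ be given by \eqref{stable}. There is $c>0$ such that the following hold.
\begin{enumerate}
\item[{\rm(1)}] If $\alpha>0$, then $J(r)\ge cr^{-\alpha/3}$ for small $r$. Hence $\|\nabla P_t\|_\infty<\infty$ for all $t>0$, whenever $\nu\ge\nu_0$.
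\item[{\rm(2)}] If $\alpha=0$, then $J(r)\ge c\log(1/r)$ for small $r$. For pure jump noise with $\nu=\nu_0$, $P_t$ is strong Feller, but $\|\nabla P_t\|_\infty=\infty$ for small $t$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $F(u)=\mu(\|z\|_\BB\le u)$. The small ball estimate for Brownian motion gives $\log(1/F(u))\le c_1u^{-2}$ for $u\le1$. Gaussian measures are log-concave \cite{Bor}, so $\log F$ is concave. Its right derivative $\theta$ is positive and non-increasing, and we may take $\rho=F\theta$. By concavity,
$$\theta(u)\le\frac2u\log\frac1{F(u/2)}\le c_2u^{-3},\qquad u\le1.$$

Let $\|h\|_\HH\le r<r_0/2$, so that $\|h\|_\BB\le r$. If $u=\|z\|_\BB\in(r,r_0-r)$, then
$$\rho_0(z)\wedge\rho_0(z-h)\ge\frac1{F(u+r)\,\theta(u-r)\,(u+r)^{1+\alpha}}.$$
By the Cameron--Martin formula, $\varphi_h\ge\e^{-1/2}$ on the set where $\int_0^1\la\dot h,\dd z\ra\ge0$. Using the symmetry $z\mapsto-z$ of $\mu$, we obtain
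\begin{equation}\label{Jlow}
J(r)\ge\frac1{2\sqrt\e}\int_r^{r_0-r}\frac{\e^{-\Phi(u)}\,\dd u}{(u+r)^{1+\alpha}},\qquad
\Phi(u):=\log\frac{F(u+r)}{F(u)}+\log\frac{\theta(u-r)}{\theta(u)}.
\end{equation}
Let $r^{1/3}\le R\le r_0/4$. Since $F$ and $\theta$ are monotone,
$$\frac1R\int_{2R}^{3R}\Phi(u)\,\dd u\le\frac rR\Big(\log\frac1{F(2R)}+\log\frac{\theta(R)}{\theta(1)}\Big)\le c_3rR^{-3}\le c_3.$$
By Jensen's inequality, the interval $[2R,3R]$ contributes at least $c_4R^{-\alpha}$ to \eqref{Jlow}. Summing over all $R=2^ir^{1/3}\le r_0/4$, $i\ge0$, gives both bounds on $J$.

For $\alpha=0$ we also have $\nu_0(\|z\|_\BB>r)=\log(r_0/r)$. The remaining assertions follow from Theorems \ref{T1} and \ref{T3}.
\end{proof}

\subsection{Diagonal equations}

Let $\BB$ be a Hilbert space with orthonormal basis $(e_k)_{k\ge1}$. Let $\mu=\bigotimes_kN(0,q_k^{-1})$, where $q_k>0$ and $\sum_kq_k^{-1}<\infty$. Take $\si=I$ and $Ae_k=-\lambda_ke_k$ with $\lambda_k\ge0$. The condition below is equivalent to the one assumed in \cite[Section 5.2]{WW}, which is therefore necessary as well.

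\begin{prp}\label{P3}
The semigroup is strong Feller for every noise satisfying \eqref{LB} with $\nu_0(\BB)=\infty$ if and only if $\sup_kq_k\e^{-2t\lambda_k}<\infty$ for all $t>0$.
\end{prp}

\begin{proof}
The space $\HH=\{h:\sum_kq_kh_k^2<\infty\}$ is invariant under $T_s$, so \eqref{imp} implies $T_t\BB\subset\HH$. Hence {\bf(O)} is equivalent to {\bf(A)}, which is the stated condition. Apply Theorem \ref{T2}.
\end{proof}

\subsection{The heat equation with localized noise}

Let $\BB=L^2(0,1)$, and let $\mu$ be the law of the Brownian bridge, so that $\HH=H_0^1(0,1)$. Let $A$ be the Dirichlet Laplacian, and let $\si$ be multiplication by $1_{(0,1/2)}$.

\begin{prp}\label{P4}
If $L$ is the Wiener process whose law at time one is $\mu$, then $P_t$ is strong Feller for all $t>0$. However, there is a pure jump noise, with an infinite L\'evy measure equivalent to $\mu$, for which \eqref{sing} holds for some $t>0$ and $y\in\BB$.
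\end{prp}

\begin{proof}
Let $h_0(x)=x\wedge(1-x)$. Then $h_0\in\HH$, and
$$\Big|\int_0^1(\si h_0)(x)\sin(k\pi x)\,\dd x\Big|=\Big|\frac{\sin(k\pi/2)}{k^2\pi^2}-\frac{\cos(k\pi/2)}{2k\pi}\Big|\ge\frac1{k^2\pi^2},\qquad k\ge1.$$
By \cite{FR}, the functions $s\mapsto\e^{-k^2\pi^2s}$ have a biorthogonal family in $L^2(0,t)$ with norms $\e^{o(k^2)}$. The moment method therefore steers every initial state of $\dot x=Ax+u(s)\si h_0$ to zero at time $t$, with $u\in L^2(0,t)$. This null controllability gives the first assertion \cite{DZ}.

On the other hand, finitely many localized impulses do not control the heat equation, as shown in \cite{QW}. In our case the proof is short. Suppose that $T_ty=\sum_{i=1}^nT_{s_i}\si h_i$ with $s_1<\dots<s_n<t$. Since $T_{s_1}$ is injective,
$$\si h_1=T_{t-s_1}y-\sum_{i=2}^nT_{s_i-s_1}\si h_i.$$
The right side is real analytic on $(0,1)$, and the left side vanishes on $(1/2,1)$. So $\si h_1=0$. Repeating the argument gives $T_ty=0$, that is, $y=0$. Thus {\bf(O)} fails, and the last assertion of Theorem \ref{T2} applies.
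\end{proof}

\end{document}
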